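\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{\mathsf{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PX}{\mathbb{P}^{X}}
\newcommand{\EX}{\mathbb{E}^{X}}
\newcommand{\PM}{\mathbb{P}^{\M}}
\newcommand{\EM}{\mathbb{E}^{\M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title[L\'evy area in Gaussian multiplicative chaos]{L\'evy area in Gaussian
multiplicative chaos:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sauzedde's theorem that the L\'evy area of a planar
Brownian motion can be defined with a Liouville measure in place of the Lebesgue
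measure. We replace the cut-off applied to the winding number by its harmonic
extension to a half-plane, which turns the truncated area into an It\^o integral.
The proof identifies the limit, and covers all $\gamma<2$ instead of
$\gamma<\sqrt{4/3}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Green's formula expresses the integral of a $1$-form $\eta$ along a smooth planar
loop as the integral of the winding number against $\mathrm{d}\eta$. The winding
number of a Brownian path is not integrable, so that this surface integral has to
be regularised. Werner \cite{WernerGreen} obtained formulas of this kind, with
convergence in probability. Sauzedde showed that truncating the values of the
winding number gives almost sure convergence, for the Lebesgue measure
\cite{LAWA} and for measures with a H\"older density \cite{Green}. In \cite{GMC},
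he proved that the truncated integrals also converge for a Liouville measure with
small enough parameter. The purpose of this note is to give a simpler proof of
this last result.

\medskip

We identify $\R^2$ with $\mathbb{C}$. Let $X=(X_t)_{t\in[0,1]}$ be a planar
Brownian motion started from $0$, on a probability space $(\Omega^X,\PX)$. Let
$\bar X$ be the loop obtained by closing $X$ with a line segment, and $\theta_X(z)$
its winding number around $z$, with $\theta_X=0$ on the range of $\bar X$. For
$K>0$ and $x\in\R$, we write
\[ [x]_K=\max(-K,\min(x,K)). \]

On another probability space $(\Omega^\M,\PM)$, let $\M$ be the Gaussian
multiplicative chaos \cite{Kahane,RV} with parameter $\gamma\in[0,2)$, formally
given by $\exp(\gamma\Phi_z-\frac{\gamma^2}{2}\EM[\Phi_z^2])\dd z$. Here $\Phi$ is
a centered Gaussian field with covariance
\[ \EM[\Phi_z\Phi_w]=\log_+(|z-w|^{-1})+g(z,w), \]
and $g$ is bounded and continuous. We set $\mathbb{P}=\PX\otimes\PM$.

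\begin{theoremi}\label{th:1}
Let $\gamma<2$. Then the limit
\[ \A^X=\lim_{K\to+\infty}\int_{\R^2}[\theta_X(z)]_K\dd\M(z) \]
exists $\mathbb{P}$-almost surely. It belongs to
$L^p(\Omega^X,L^q(\Omega^\M))$ for all $p\in[1,+\infty)$ and
$q\in(1,\frac{4}{\gamma^2})$.
\end{theoremi}

The main theorem of \cite{GMC} (Theorem 1 there) is the case where
$\gamma<\sqrt{4/3}$, $q=2$, $p\in[2,\frac4{\gamma^2})$, and $g$ is $\mathcal{C}^2$
with bounded derivatives. In that case, all we use about $\M$ is the second moment
of the mass of a square. The second part of \cite{GMC}, on smoother curves and on
regularity in time, is not discussed here.

We deduce Theorem \ref{th:1} from a Green formula for deterministic measures. For
a positive measure $\mu$ on $\R^2$, let
\[
\|\mu\|_\delta=\sup_{x\in\R^2}\int\big(1+|x-z|^{-\delta}\big)\dd\mu(z),
\qquad
V(x)=\int\frac{(x-z)^\perp}{|x-z|^2}\dd\mu(z),
\]
where $(x_1,x_2)^\perp=(-x_2,x_1)$, and $V(x)=0$ if the integral is not absolutely
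convergent. For $z$ outside the segment from $X_1$ to $X_0$, let
$\sigma(z)\in(-\pi,\pi)$ be the angle that this segment sweeps around $z$.

\begin{theoremi}\label{th:2}
Let $\mu$ have bounded support, and assume that $\|\mu\|_\delta<\infty$ for some
$\delta\in(0,1]$. Then, $\PX$-almost surely,
\begin{equation}\label{eq:green}
\int[\theta_X]_K\dd\mu\ \underset{K\to+\infty}{\longrightarrow}\
\A^\mu:=\frac1{2\pi}\int_0^1V(X_t)\cdot\mathrm{d}X_t+\frac1{2\pi}\int\sigma\dd\mu.
\end{equation}
For all $p\in[1,+\infty)$, we have $\|\A^\mu\|_{L^p(\Omega^X)}\leq C\|\mu\|_\delta$,
where $C$ depends only on $p$ and $\delta$.
\end{theoremi}

The proof in \cite{GMC} bounds the difference between the masses of
$\{\theta_X\geq N\}$ and $\{\theta_X\leq-N\}$. It cuts the path into many pieces,
controls their interactions, and improves the resulting bound by a bootstrap. It
rests on the estimates of \cite{Werner,LAWA} for the areas of such sets, which
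were recently sharpened in \cite{Wang}. We use none of these estimates, and we
never cut the path or consider the joint law of the windings around two points.

The tools that we use instead are classical. Stochastic versions of the Cauchy and
Green formulas go back to Yor \cite{Yor} and Werner \cite{WernerGreen}. Our
cut-off argument is in the spirit of the theory of conjugate functions, which
Titchmarsh \cite{Titchmarsh} integrated by truncating their values: here, the
angle is conjugate to the logarithm of the distance. Lemma \ref{le:zeta} is the
usual proof of Kolmogorov's inequality for conjugate functions \cite{Kolmogorov}
(see \cite{Davis} for the Brownian point of view). Lemma \ref{le:V} uses Kac's
moment argument \cite{Kac}, and Lemma \ref{le:M} follows the dyadic argument of
Garban, Rhodes and Vargas \cite[Theorem 2.2]{GRV}.

\section{Strategy of the proof of Theorem \ref{th:2}}\label{sec:strategy}

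Until the end of Section \ref{sec:cutoff}, $\mu$ and $\delta$ are as in Theorem
\ref{th:2}. We fix $R$ such that $\mu$ is carried by the disk $\{|z|<R\}$, and we
set
\[ \tau=\min\big(1,\inf\{t:|X_t|=R\}\big). \]
Unless stated otherwise, constants $C$ may depend on $\mu$, $\delta$ and $R$, but
not on $K$, $t$ or $z$.

A given point $z\neq0$ is almost surely outside the range of $\bar X$, and $\mu$
has no atom. By Fubini's theorem, this range is almost surely $\mu$-negligible, and
we ignore it when we integrate against $\mu$. For $0<|z|<R$ and $t\leq\tau$, let
$\phi_t(z)$ be the continuous determination of the angle swept by $X$ around $z$,
with $\phi_0(z)=0$. Let also
\[
y_t(z)=1+\log\frac{2R}{|X_t-z|},\qquad
\zeta_t(z)=y_t(z)+i\phi_t(z),\qquad
e_t(z)=\frac{X_t-z}{|X_t-z|^2}.
\]
These processes are jointly measurable in $(\omega,t,z)$, and we often omit $z$.
Note that $|\zeta_t|\geq y_t\geq1$.

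\begin{proposition}\label{prop:main}
Almost surely,
\[ \int[\phi_\tau]_K\dd\mu\ \underset{K\to+\infty}{\longrightarrow}\
I:=\int_0^\tau V(X_t)\cdot\mathrm{d}X_t. \]
\end{proposition}

This implies \eqref{eq:green}. Indeed, on the event $\{\tau=1\}$, we have
$2\pi\theta_X=\phi_1+\sigma$. Hence the function
\[ 2\pi[\theta_X]_{K/2\pi}-[\phi_1]_K=[\phi_1+\sigma]_K-[\phi_1]_K \]
is bounded by $\pi$, and tends to $\sigma$ pointwise. By dominated convergence,
\eqref{eq:green} holds almost surely on $\{\tau=1\}$, and it remains to let
$R\to+\infty$. The moment bound in Theorem \ref{th:2} follows from Lemma
\ref{le:V} below, since $|\int\sigma\dd\mu|\leq\pi\|\mu\|_\delta$.

\medskip

Let us explain how we prove the proposition. Taking real and imaginary parts in
$\mathrm{d}\log(X_t-z)=\mathrm{d}X_t/(X_t-z)$ gives
\[ \mathrm{d}y_t=-e_t\cdot\mathrm{d}X_t,\qquad
\mathrm{d}\phi_t=e_t^\perp\cdot\mathrm{d}X_t. \]
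Since $V(X_t)=\int e_t^\perp\dd\mu$, the proposition is formally an exchange of
two integrals. This exchange cannot be made directly, because $\phi_\tau$ need not
be integrable. However, $e_t$ and $e_t^\perp$ are orthogonal and have the same
length. For any harmonic function $u$ on the half-plane $\{y+i\phi:y>0\}$, It\^o's
formula therefore reads
\begin{equation}\label{eq:ito}
u(\zeta_{t\wedge\tau})=u(\zeta_0)+\int_0^{t\wedge\tau}
\big(-\partial_yu(\zeta_s)\,e_s+\partial_\phi u(\zeta_s)\,e_s^\perp\big)
\cdot\mathrm{d}X_s.
\end{equation}
We apply it to the Poisson integral of the cut-off,
\[ u_K(y+i\phi)=\int_\R[\phi+ys]_K\,\frac{\mathrm{d}s}{\pi(1+s^2)}. \]
This function is harmonic, bounded by $K$, and odd in $\phi$, and it tends to
$[\phi]_K$ as $y\to0$. Because it is bounded, the two integrals can now be
exchanged. For large $K$, $u_K$ is close to $[\phi]_K$ and its gradient is close to
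$(0,1)$, and this will give the result.

\section{Three estimates}

The first estimate is deterministic.

\begin{lemma}\label{le:u}
For all $a\in(0,\frac12)$, there exists $C$ such that for all $K>0$ and all
$\zeta=y+i\phi$ with $y\geq1$,
\[
|\nabla u_K(\zeta)-(0,1)|\leq CK^{-a}|\zeta|^{3a},\qquad
|u_K(\zeta)-[\phi]_K|\leq CK^{-a}|\zeta|^{3a}\,y.
\]
\end{lemma}

\begin{proof}
By symmetry, we can assume that $\phi\geq0$. Let $y>0$ be arbitrary, and set
$D=y^2+(K-\phi)^2$. Differentiating under the integral gives
\begin{align*}
1-\partial_\phi u_K&=\int_{|\phi+ys|\geq K}\frac{\mathrm{d}s}{\pi(1+s^2)},\\
\partial_yu_K&=\int_{|\phi+ys|<K}\frac{s\dd s}{\pi(1+s^2)}
=-\frac1{2\pi}\log\Big(1+\frac{4K\phi}{D}\Big).
\end{align*}
Since $|\phi+ys|\leq|\zeta|\sqrt{1+s^2}$, Markov's inequality with exponent $a$
bounds the first line by $CK^{-a}|\zeta|^a$. For the second line, the
Cauchy--Schwarz inequality gives
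\[ K=(K-\phi)\cdot1+y\cdot\frac{\phi}{y}\leq\sqrt{D}\,\frac{|\zeta|}{y},
\qquad\text{so that}\qquad \frac{K\phi}{D}\leq\frac{|\zeta|^3}{Ky^2}. \]
Using $\log(1+x)\leq x^a/a$ and $y\leq|\zeta|$, we obtain, for all $y>0$,
\[ |1-\partial_\phi u_K|+|\partial_yu_K|\leq CK^{-a}|\zeta|^{3a}y^{-2a}. \]
This proves the first bound. Integrating $\partial_yu_K$ along the segment from
$i\phi$ to $\zeta$ gives $|u_K(\zeta)-[\phi]_K|\leq CK^{-a}|\zeta|^{3a}y^{1-2a}$,
which proves the second one.
\end{proof}

The next lemma is the only information that we need on the size of the windings.

\begin{lemma}\label{le:zeta}
There exists $C$ such that $\int y_t^2\dd\mu\leq C$ for all $t\leq\tau$. Moreover,
for all $b\in(0,1)$,
\[ \sup_{t\in[0,1]}\EX\Big[\int|\zeta_{t\wedge\tau}|^b\dd\mu\Big]<\infty. \]
\end{lemma}

\begin{proof}
The first claim follows from $y_t(z)^2\leq C|X_t-z|^{-\delta}$. On the half-plane,
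the function $\operatorname{Re}(\zeta^b)$ is harmonic and at least
$\cos(\frac{\pi b}2)|\zeta|^b$. By \eqref{eq:ito},
$\operatorname{Re}(\zeta_{t\wedge\tau}^b)$ is a positive local martingale, hence a
supermartingale. Thus
\[ \cos(\tfrac{\pi b}2)\,\EX\big[|\zeta_{t\wedge\tau}|^b\big]\leq y_0^b\leq y_0^2, \]
and we integrate against $\mu$.
\end{proof}

For the last estimate, we make two observations, which we will use again in Section
\ref{sec:cutoff}. First, by the Cauchy--Schwarz inequality, for all measurable
$f\geq0$ and all $x\in\R^2$,
\begin{equation}\label{eq:CS}
\Big(\int\frac{f(z)}{|x-z|}\dd\mu(z)\Big)^2
\leq\|\mu\|_\delta\int\frac{f(z)^2}{|x-z|^{2-\delta}}\dd\mu(z).
\end{equation}
Secondly, let $\beta\in(0,2)$. The density of $X_t$ is at most $(2\pi t)^{-1}$.
Splitting according to whether $|X_t-z|\leq\sqrt t$ or not, we get
$\EX[|X_t-z|^{-\beta}]\leq C_\beta t^{-\beta/2}$. Hence
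\begin{equation}\label{eq:occ}
\sup_{z\in\R^2}\EX\Big[\int_0^1|X_t-z|^{-\beta}\dd t\Big]<\infty.
\end{equation}

\begin{lemma}\label{le:V}
The It\^o integral $\int_0^1V(X_t)\cdot\mathrm{d}X_t$ is well defined. For all
$p\in[1,+\infty)$, its norm in $L^p(\Omega^X)$ is at most $C\|\mu\|_\delta$, where
$C$ depends only on $p$ and $\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:CS} with $f=1$ and \eqref{eq:occ} with $\beta=2-\delta$, the integral
that defines $V(X_t)$ converges absolutely for almost all $(\omega,t)$, and
\[ v:=\sup_{x\in\R^2}\EX\Big[\int_0^1|V(x+X_t)|^2\dd t\Big]
\leq C_\delta\|\mu\|_\delta^2. \]
For an integer $n\geq1$, the Markov property, applied at $t_{n-1},\dots,t_1$ in
turn, gives
\[
\EX\Big[\Big(\int_0^1|V(X_t)|^2\dd t\Big)^n\Big]
=n!\,\EX\Big[\int_{0<t_1<\dots<t_n<1}\prod_{j=1}^n|V(X_{t_j})|^2\dd t_j\Big]
\leq n!\,v^n.
\]
By the Burkholder--Davis--Gundy inequality, the moment of order $2n$ of the It\^o
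integral is at most a constant $C_n$ times the left-hand side.
\end{proof}

\section{Removing the cut-off}\label{sec:cutoff}

We use the stochastic Fubini theorem in the following form
\cite[Chapter IV, Theorem 65]{Protter}. Let $H_t(z)$ be a predictable process that
depends measurably on $z$, with $\int\EX[\int_0^1|H_t(z)|^2\dd t]\dd\mu(z)<\infty$.
Then, for any jointly measurable version of the inner integral on the left, almost
surely,
\[ \int\Big(\int_0^1H_t\cdot\mathrm{d}X_t\Big)\dd\mu
=\int_0^1\Big(\int H_t\dd\mu\Big)\cdot\mathrm{d}X_t. \]
This just says that the It\^o isometry commutes with Bochner integrals.

\begin{proof}[Proof of Proposition \ref{prop:main}]
We set
\[ a=\frac{\delta}{25},\qquad K_n=n^{1/a},\qquad
U_K=\int u_K(\zeta_\tau)\dd\mu,\qquad S_K=\int[\phi_\tau]_K\dd\mu. \]
By Lemma \ref{le:zeta}, almost surely,
\begin{equation}\label{eq:finite}
\int\big(|\zeta_\tau|^{1-a}+y_\tau^2\big)\dd\mu<\infty.
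\end{equation}

\emph{Step 1: $U_{K_n}\to I$ almost surely.}
Since $u_K(\zeta_0)=0$, formula \eqref{eq:ito} gives
\[ u_K(\zeta_\tau)=\int_0^\tau H^K_t\cdot\mathrm{d}X_t,\qquad
H^K_t=-\partial_yu_K(\zeta_t)\,e_t+\partial_\phi u_K(\zeta_t)\,e_t^\perp. \]
The local martingale $u_K(\zeta_{t\wedge\tau})$ is bounded by $K$, so that
$\EX[\int_0^\tau|H_t^K|^2\dd t]\leq K^2$. The stochastic Fubini theorem thus
applies, and
\[ U_K-I=\int_0^\tau\Big(\int(H^K_t-e_t^\perp)\dd\mu\Big)\cdot\mathrm{d}X_t. \]
By Lemma \ref{le:u}, $|H_t^K-e_t^\perp|\leq CK^{-a}|\zeta_t|^{3a}|X_t-z|^{-1}$. The
It\^o isometry and \eqref{eq:CS} give
\[
\EX[(U_K-I)^2]\leq CK^{-2a}\,\EX\Big[\int_0^\tau\!\!\int
\frac{|\zeta_t(z)|^{6a}}{|X_t-z|^{2-\delta}}\dd\mu(z)\dd t\Big].
\]
By Young's inequality with exponents $\frac1{12a}$ and $\frac1{1-12a}$, the
integrand is at most
\[ |\zeta_t(z)|^{1/2}+|X_t-z|^{-\beta},\qquad\text{where}\quad
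\beta=\frac{2-25a}{1-12a}<2. \]
The last expectation is therefore finite, by Lemma \ref{le:zeta} and
\eqref{eq:occ}. Hence $\EX[(U_{K_n}-I)^2]\leq Cn^{-2}$, which is summable.

\emph{Step 2: $S_K-U_K\to0$ almost surely.}
By Lemma \ref{le:u},
\[ |S_K-U_K|\leq CK^{-a}\int|\zeta_\tau|^{3a}y_\tau\dd\mu
\leq CK^{-a}\int\big(|\zeta_\tau|^{6a}+y_\tau^2\big)\dd\mu. \]
The last integral is finite by \eqref{eq:finite}, since $6a\leq1-a$ and
$|\zeta_\tau|\geq1$.

\emph{Step 3: from $K_n$ to all $K$.}
We have $K_{n+1}-K_n\leq CK_n^{1-a}$. For $K\in[K_n,K_{n+1}]$, it follows that
\[
|S_K-S_{K_n}|\leq(K_{n+1}-K_n)\,\mu\big(|\phi_\tau|>K_n\big)
\leq C\int|\phi_\tau|^{1-a}\,\one_{\{|\phi_\tau|>K_n\}}\dd\mu.
\]
By \eqref{eq:finite} and dominated convergence, the right-hand side tends to $0$
almost surely. Since $S_{K_n}\to I$ by the first two steps, the proposition is
proved, and so is Theorem \ref{th:2}.
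\end{proof}

\section{The case of the Liouville measure}

Let us fix $q\in(1,\frac4{\gamma^2})$, and set
$\xi(q)=(2+\frac{\gamma^2}2)q-\frac{\gamma^2}2q^2$. We need one standard property
of $\M$: there exists $C$ such that, for every square $Q$ of side $r\leq1$,
\begin{equation}\label{eq:scaling}
\EM[\M(Q)^q]\leq Cr^{\xi(q)}.
\end{equation}
For $q=2$ and $\gamma<\sqrt2$, which includes the whole range of
\cite[Theorem 1]{GMC}, this is the elementary Gaussian computation
\cite[Section 2.1]{RV}
\[
\EM[\M(Q)^2]\leq\int_{Q\times Q}e^{\gamma^2(\log_+(|z-w|^{-1})+g(z,w))}\dd z\dd w
\leq Cr^{4-\gamma^2}.
\]
For general $q$, it is \cite[Theorems 2.11 and 2.14]{RV}. The constant does not
depend on the position of $Q$, because Kahane's convexity inequality
\cite[Theorem 2.1]{RV} bounds the left-hand side of \eqref{eq:scaling} by its
value for the stationary covariance $\log_+(|z-w|^{-1})+\|g\|_\infty$.

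Since $\xi(q)-2=(q-1)(2-\frac{\gamma^2}2q)>0$, we can fix $\delta\in(0,1]$ with
$q\delta<\xi(q)-2$. We tile the plane with the squares $S=k+[0,1)^2$,
$k\in\mathbb{Z}^2$, and we write $\M_S$ for the restriction of $\M$ to $S$.

\begin{lemma}\label{le:M}
We have $\sup_S\EM[\|\M_S\|_\delta^q]<\infty$.
\end{lemma}

\begin{proof}
Let $m_n$ be the largest of the masses of the $4^n$ dyadic subsquares of $S$ of side
$2^{-n}$. By \eqref{eq:scaling}, $\EM[m_n^q]\leq C2^{-n(\xi(q)-2)}$. A disk of radius
$2^{-n}$ meets at most $9$ of these squares, and
\[ 1+|x-z|^{-\delta}\leq2+2\sum_{n\geq0}2^{n\delta}\one_{\{|x-z|\leq2^{-n}\}}. \]
Hence $\|\M_S\|_\delta\leq20\sum_{n\geq0}2^{n\delta}m_n$. By the choice of $\delta$,
this series converges in $L^q(\Omega^\M)$, with a bound that does not depend on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Let $X^*=\sup_{t\in[0,1]}|X_t|$ and $E_S=\{X^*\geq\operatorname{dist}(0,S)\}$.
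Since $\theta_X(z)=0$ when $|z|>X^*$,
\[ \int[\theta_X]_K\dd\M=\sum_S\one_{E_S}\int[\theta_X]_K\dd\M_S, \]
and only finitely many of the events $E_S$ occur. By Lemma \ref{le:M}, for
$\PM$-almost every realisation of $\M$, Theorem \ref{th:2} applies to all the
measures $\M_S$. For such a realisation, the sum converges $\PX$-almost surely to
$\sum_S\one_{E_S}\A^{\M_S}$. The left-hand side is measurable on the product space
and continuous in $K$, so the event that it converges is measurable. By Fubini's
theorem, $\A^X$ exists $\mathbb{P}$-almost surely.

For the moments, we can assume that $p\geq q$. The Cauchy--Schwarz inequality and
the bound of Theorem \ref{th:2} in $L^{2p}(\Omega^X)$ give, $\PM$-almost surely,
\[ \|\A^X\|_{L^p(\Omega^X)}\leq C\sum_S\PX(E_S)^{\frac1{2p}}\,\|\M_S\|_\delta, \]
where $C$ depends only on $p$ and $\delta$. By Minkowski's integral inequality,
and then Lemma \ref{le:M},
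\[
\|\A^X\|_{L^p(\Omega^X,L^q(\Omega^\M))}
\leq\|\A^X\|_{L^q(\Omega^\M,L^p(\Omega^X))}
\leq C'\sum_S\PX(E_S)^{\frac1{2p}}.
\]
The last sum is finite because $X^*$ has a Gaussian tail.
\end{proof}

\end{document}
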